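\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Non-archimedean hyperbolic quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a non-archimedean field of any characteristic,
$\PP^3$ contains hyperbolic surfaces exactly in the degrees $d\geq5$.
We also reach the optimal degrees $4$ and $6$ for open families of
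hyperbolic complements in $\PP^2$ and $\PP^3$. The examples are explicit
deformations of unions of hyperplanes. They include smooth quintics over
$\F_p(t)$ without rational curves.
\end{abstract}

\maketitle

\section{Introduction}

A variety is hyperbolic if it carries no entire curves. This notion makes
sense over any field $K$ which is complete for a non-trivial
non-archimedean absolute value, such as $\Q_p$, $\mathbb C_p$ or
$\F_p((t))$. We call a variety $Y$ over $K$ \emph{hyperbolic} if every
analytic map $\A^1\to Y$, over every complete algebraically closed
extension of $K$, is constant. Kobayashi's conjecture on complex
hypersurfaces then has the following basic counterpart.

\begin{Problem}\label{prob}
In which degrees does $\PP^n_K$ contain hyperbolic hypersurfaces, or
hypersurfaces with hyperbolic complement?
\end{Problem}

For plane curves the first question is answered by Berkovich's theorem
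that curves of positive genus are hyperbolic \cite{Berk}. In $\PP^3$,
$p$-adic examples have long been known in large degree, starting from $24$
\cite{Ha}, while surfaces of degree at most $4$ contain rational curves.
We close the gap.

\begin{Theorem}\label{thm}
For every $K$ and every $d\geq5$, there is a non-empty open set of forms
of degree $d$ over $K$ which define smooth hyperbolic surfaces in $\PP^3$.
\end{Theorem}

Here openness refers to the topology of $K$. The open set is the
complement of the discriminant in an explicit ball, see Example \ref{ex}.
Since global fields are dense in their completions, we obtain a purely
algebraic consequence.

\begin{Corollary}\label{cor}
Let $k_0$ be a field which is not algebraic over a finite field, and let
$d\geq5$. Then the smooth surfaces of degree $d$ over $k_0$ which contain
no rational curve over $\bar k_0$ are Zariski dense among all surfaces of
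degree $d$ in $\PP^3$.
\end{Corollary}

In characteristic zero, Corollary \ref{cor} also follows from the recent
preprint \cite{EC}. In positive characteristic, quintics without rational
curves were known to exist over uncountable fields \cite{RW}; we are not
aware of an earlier example over $\F_p(t)$.

The same construction applies to the second part of Problem \ref{prob}.

\begin{Theorem}\label{thm2}
\leavevmode
\begin{enumerate}
\item For every $d\geq4$, there is a non-empty open set of plane curves of
degree $d$ over $K$ with hyperbolic complement.
\item Assume that the residue field of $K$ has at least five elements. For
every $d\geq6$, there is a non-empty open set of surfaces
$X\subset\PP^3_K$ of degree $d$ such that $\PP^3\setminus X$ is hyperbolic
and every analytic map $\Gm\to X$ is constant.
\end{enumerate}
\end{Theorem}

For the complements, neither degree bound can be lowered (see
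\ref{ss:lower}). We do not prove that a Zariski general quintic is
hyperbolic, and in degree $5$ we make no claim about maps from $\Gm$ or
from elliptic curves.

The shape of our equations goes back to the percolation method with which
Duval constructed a complex hyperbolic sextic \cite{Duval}. One deforms a
union of planes by terms of very different sizes, one for each double
line. Over $\mathbb C$, each step is justified by a limit argument based
on Brody's lemma. We have no such compactness at our disposal, and have to
deal with discs of arbitrarily large degree for one fixed equation. Two
observations make this possible:

\begin{itemize}
\item An entire curve contains a disc which reduces to a non-constant
polynomial curve over the residue field (Lemma \ref{lem:disc}).
\item The zeros of such a disc near a triple point of the planes obey a
resultant identity. Together with Rouch\'e's theorem, it gives an
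obstruction to lifting which does not depend on the degree (Lemma
\ref{lem:res}).
\end{itemize}

Section \ref{s:known} collects earlier results and the lower bounds for
the degree. The two lemmas are proved in Section \ref{s:disc}. In Section
\ref{s:def} we write down the hypersurfaces and work out the obstructions.
The theorems are deduced in Section \ref{s:proof}.

\section{Hyperbolicity in low degree}\label{s:known}

\subsection{Complex hypersurfaces}

Deformations of unions of hyperplanes were used to produce hyperbolic
hypersurfaces and complements by Zaidenberg \cite{Za} and by Berteloot and
Duval \cite{BD}. Duval reached degree $6$ in $\PP^3$ \cite{Duval}, and
Huynh extended the method to higher dimension \cite{Huynh}. By different
means, Xie and Zhao proved that a general complex surface of degree at
least $18$ is Kobayashi hyperbolic \cite{XZ}. The bound is lowered to $5$
in \cite[Thm.~1.4]{EC}. These results concern holomorphic maps from
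$\mathbb C$. They exclude rational curves, but we know of no way to deduce
from them the absence of $p$-adic entire curves on a quintic.

\subsection{Rational curves}

A very general complex surface of degree $d\geq5$ contains no rational
curve by Clemens \cite{Cl}, and no elliptic curve by Xu \cite{Xu}. Riedl
and Woolf proved the statement about rational curves in positive
characteristic \cite{RW}. These theorems discard countably many closed
subsets of the parameter space. Hence they do not provide examples over a
countable field.

\subsection{Non-archimedean fields}

The study of analytic curves through their reduction is due to Berkovich
\cite{Berk} and Cherry \cite{Ch}. In particular, a projective variety is
hyperbolic if it has a model whose special fibre contains no rational
curve. This settles Theorem \ref{thm} when the residue field is
uncountable. For $\mathbb C_p$, it would require a quintic over $\bar\F_p$
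without rational curves. Our special fibres will be unions of planes
instead.

The $p$-adic examples of \cite{Ha} rest on value distribution theory. For
complements, the results of \cite{AWW} and \cite{ACW} treat divisors with
several components, whereas the hypersurfaces in Theorem \ref{thm2} can be
taken smooth. A stronger notion of hyperbolicity, which also excludes maps
from $\Gm$ and from abelian varieties, is studied by Javanpeykar and
Vezzani \cite{JV}.

\subsection{Lower bounds for the degree}\label{ss:lower}

A general complex surface of degree $d\leq4$ contains a rational curve;
for quartics see \cite{MM}. Rational curves persist under specialisation.
Thus no surface of degree $d\leq4$ is hyperbolic, in any characteristic.

For $n=2,3$ and $d<2n$, a general complex hypersurface of degree $d$ in
$\PP^n$ has a line with contact of order $d$ at some point. The extreme
cases are the flex tangents of a cubic curve and the lines of fivefold
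contact of a quintic surface. By specialisation, the variety of triples
(point, line, hypersurface) with contact of order at least $d$ surjects
onto the space of hypersurfaces in every characteristic. It is
irreducible, and for a general triple the line does not lie on the
hypersurface. Hence the complement of a general hypersurface contains an
affine line. Since non-empty open sets over $K$ are Zariski dense, the
bounds for complements in Theorem \ref{thm2} are sharp.

\section{Analytic discs}\label{s:disc}

Fix $\varpi\in K$ with $0<|\varpi|<1$ and a complete algebraically closed
extension $C$ of $K$. We write $\OO$ for the valuation ring of $C$, $k$
for its residue field, and $v$ for the valuation with $v(\varpi)=1$. A bar
denotes reduction modulo the maximal ideal of $\OO$.

\subsection{Zeros in a residue disc}

Let $\Omega$ be the closed unit disc $\{|z|\leq1\}$ or the unit circle
$\{|z|=1\}$ in $C$. The circle is only needed in \ref{ss:gm}. Accordingly,
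let $T=C\langle z\rangle$ or $C\langle z,z^{-1}\rangle$ be the ring of
analytic functions on $\Omega$, and let $\bar\Omega=k$ or $k^\times$. The
Gauss valuation $w(f)$ of $f\in T$ is the least valuation of a
coefficient. It is additive on products, and $v(f(z))\geq w(f)$ for all
$z\in\Omega$.

A \emph{residue disc} $B$ is a fibre of $\Omega\to\bar\Omega$. For
$f\neq0$, let $Z_B(f)$ be the multiset of zeros of $f$ in $B$, and let
$n_B(f)$ be its cardinality. By Weierstrass preparation
\cite[\S5.2]{BGR}, $f$ is the product of a monic polynomial with roots in
$\Omega$ and a unit of $T$. Units have constant absolute value, so
\begin{equation}\label{eq:val}
v(f(z))=w(f)+\sum_{y\in Z_B(f)}v(z-y)\qquad(z\in B).
\end{equation}
If $f$ is scaled so that $w(f)=0$, then $n_B(f)$ is the order of $\bar f$
at the point of $\bar\Omega$ below $B$. This gives Rouch\'e's theorem:
\begin{equation}\label{eq:rouche}
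w(g)>w(f)\quad\Longrightarrow\quad n_B(f+g)=n_B(f).
\end{equation}

\subsection{Unimodular discs}

Since $T$ is a principal ideal domain, an analytic map $\Omega\to\PP^n$ is
given by a vector $\phi\in T^{n+1}$ whose entries have no common zero. We
write $\|\cdot\|$ for the maximum norm on $C^{n+1}$ and call $\phi$
\emph{unimodular} if $\|\phi(z)\|=1$ for all $z\in\Omega$. In this case,
$\bar\phi$ is a vector of (Laurent) polynomials without common zero on
$\bar\Omega$. By a \emph{disc} in $Y\subset\PP^n$ we mean an analytic map
from the closed unit disc to $Y$.

\begin{Lemma}\label{lem:disc}
Let $Y\subset\PP^n_C$ be locally closed. Assume that $\bar\phi$ is
constant for every unimodular disc $\phi$ in $Y$. Then $\|\phi(z)\|$ is
constant for every disc $\phi$ in $Y$, and every analytic map $\A^1\to Y$
is constant.
\end{Lemma}

\begin{proof}
Suppose that $\phi$ is a disc in $Y$ for which $\|\phi(z)\|$ is not
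constant. The non-zero entries of $\phi$ then have a finite non-empty set
$Z$ of zeros. If $y\in Z$ is closest to $z$, then $|y-y'|\leq|z-y'|$ for
all $y'\in Z$, and hence $\|\phi(y)\|\leq\|\phi(z)\|$. Therefore
$\|\phi\|$ attains its minimum at some point $z_0$.

Write $\phi=\sum_\nu c_\nu(z-z_0)^\nu$ with $c_\nu\in C^{n+1}$. We have
$\|c_\nu\|>\|c_0\|$ for at least one $\nu$, and for only finitely many.
Thus we can choose $\rho,\gamma\in C$ with
\[
|\rho|=\min_{\nu\geq1}\bigl(\|c_0\|/\|c_\nu\|\bigr)^{1/\nu}<1,
\qquad |\gamma|=\|c_0\|.
\]
The disc $\psi(z)=\gamma^{-1}\phi(z_0+\rho z)$ has integral coefficients,
and $\bar\psi$ has positive degree. By the choice of $z_0$ we have
$\|\psi(z)\|\geq1$ everywhere. So $\psi$ is unimodular, contrary to the
assumption.

Hence every disc in $Y$ is unimodular after scaling, and its image reduces
to a single point of $\PP^n(k)$. Exhausting $\A^1$ by discs, we see that
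the same holds for an analytic map $\A^1\to Y$. In a suitable affine
chart, its coordinates are bounded entire functions, so they are constant.
\end{proof}

\subsection{A resultant inequality}

The next lemma governs a disc near a triple point. Its conclusion does not
involve the number of zeros. The bounds on the ratio of multiplicities in
the proof resemble the bounds on slopes in a scattering diagram with two
walls, cf.~\cite{GP}.

\begin{Lemma}\label{lem:res}
Let $B$ be a residue disc and $\alpha,\beta\geq1$ integers. Let
$u_1,u_1',u_2,u_2'\in T$ have no zeros in $B$, and put
\[
a=\frac{w(u_1')-w(u_1)}\alpha,\qquad b=\frac{w(u_2')-w(u_2)}\beta .
\]
Let $f,g\in T$ with $w(f)=0$ satisfy
\[
f\mid g^\alpha u_1+u_1',\qquad g\mid f^\beta u_2+u_2'
\]
in $T$. Assume that $f$ has a zero $x\in B$. Then $v(g(x))=a$, and
$c=w(g)$ satisfies
\[
c=a\qquad\text{or}\qquad 0<b/\alpha\leq a-c\leq\beta b.
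\]
\end{Lemma}

\begin{proof}
By \eqref{eq:val}, a function $u$ without zeros in $B$ has valuation
$w(u)$ at every point of $B$. The first divisibility therefore gives
$v(g(x))=a$ for all $x\in Z_B(f)$; in particular $g\neq0$. The second
gives $v(f(y))=b$ for all $y\in Z_B(g)$. We sum \eqref{eq:val} for $g$
over $Z_B(f)$, and for $f$ over $Z_B(g)$. This yields
\begin{equation}\label{eq:res}
n_B(f)\,(a-c)=\sum_{x\in Z_B(f)}\ \sum_{y\in Z_B(g)}v(x-y)=n_B(g)\,b.
\end{equation}
If $n_B(g)=0$, then $c=a$. Otherwise the double sum is positive, so $a>c$
and $b>0$. These inequalities say that $w(g^\alpha u_1)<w(u_1')$ and
$w(f^\beta u_2)<w(u_2')$. Hence \eqref{eq:rouche} and the two
divisibilities show
\[
n_B(f)\leq\alpha\,n_B(g),\qquad n_B(g)\leq\beta\,n_B(f).
\]
Substituting into \eqref{eq:res} gives the claim.
\end{proof}

\section{Deformations of unions of hyperplanes}\label{s:def}

\subsection{Set-up}\label{ss:setup}

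Let $n\in\{2,3\}$ and $d\geq m\geq n+2$. Let $L_1,\dots,L_m$ be linear
forms on $\PP^n$ with integral coefficients in $K$, such that any $n+1$ of
their reductions are linearly independent.

We consider the subsets $R\subset\{1,\dots,m\}$ with $2\leq|R|\leq n$,
together with $R=\emptyset$. Let $t(R)$ be the least index outside $R$,
and define a monomial of degree $d$ by
\[
M_R=L_{t(R)}^{\,d-m+|R|}\prod_{i\notin R}L_i.
\]
Thus $M_R$ involves exactly the $L_i$ with $i\notin R$. Moreover,
\begin{equation}\label{eq:exp}
\deg_{L_j}M_R\leq\deg_{L_j}M_{R'}\qquad
\text{if $R\subset R'$ and $j\notin R'$.}
\end{equation}
Indeed, the left-hand side is $1$ unless $j=t(R)$, and in that case also
$j=t(R')$.

List the subsets as $R_1,\dots,R_r$ in any order of non-increasing
cardinality, so that $R_r=\emptyset$. We assign weights by
\[
q=2d+1,\qquad\lambda_{R_\nu}=q^\nu,\qquad\Lambda=\lambda_\emptyset=q^r.
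\]
Any two weights differ by a factor of at least $q$, and triples have
smaller weight than pairs. Our hypersurfaces are
\begin{equation}\label{eq:X}
X:\qquad F=\sum_R\varpi^{-\lambda_R}M_R+E=0,
\end{equation}
where $E$ is an arbitrary form of degree $d$ with integral coefficients.
As $E$ varies, $F$ runs through an open ball in the space of forms.

\begin{Example}\label{ex}
Let $m=d=5$ and $\PP^3=\{x_1+\dots+x_5=0\}\subset\PP^4$, with $L_i=x_i$.
Write $A_1,\dots,A_{10}$ for the monomials $x_i^4x_j$ with $i<j$, and
$A_{11},\dots,A_{20}$ for the monomials $x_i^3x_jx_l$ with $i<j<l$. For
$E=0$, equation \eqref{eq:X} becomes
\[
x_1x_2x_3x_4x_5+\sum_{\nu=1}^{20}\varpi^{\,11^{21}-11^\nu}A_\nu=0.
\]
One may take $\varpi=p$ over $\Q$, or $\varpi=t$ over $\F_p(t)$.
\end{Example}

\subsection{The obstruction}

Let $\phi\colon\Omega\to\PP^n$ be unimodular and put $f_i=L_i(\phi)$. We
call the index $i$ \emph{active} if $\bar f_i$ is not identically zero,
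but has a zero on $\bar\Omega$. Let
\[
S=\{i:\bar f_i=0\}=\{i:w(f_i)>0\}.
\]

\begin{Proposition}\label{prop}
\leavevmode
\begin{enumerate}
\item Assume that $n=3$ and $\phi(\Omega)\subset X$. Then
$S\neq\emptyset$ and at most one index is active. If there is an active
index, then $|S|=2$.
\item Assume that $\phi(\Omega)\cap X=\emptyset$. Then at most $n-1$
indices are active.
\end{enumerate}
\end{Proposition}

The rest of this section proves both parts together. Put $h=-F(\phi)$ and
$\eta=-w(h)$. In the first case $h=0$ and $\eta=-\infty$. In the second
case $h$ is a unit of $T$. Either way, $v(h(z))=-\eta$ for all
$z\in\Omega$, and
\begin{equation}\label{eq:id}
\sum_R\varpi^{-\lambda_R}M_R(\phi)+E(\phi)+h=0.
\end{equation}

\subsection{Passing to one hyperplane}\label{ss:one}

Suppose first that $\eta>\Lambda/q$, which can only happen in part (2). At
a zero of some $f_i$, the term $R=\emptyset$ of \eqref{eq:id} vanishes,
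and $h$ has strictly smaller valuation than all the remaining terms. This
is impossible, so no index is active.

From now on assume that $\eta\leq\Lambda/q$. Then \eqref{eq:id} gives
\[
w(M_\emptyset(\phi))\geq\Lambda-\Lambda/q=2d\Lambda/q.
\]
Hence there is an index $s$ with $w(f_s)\geq2\Lambda/q$. In particular
$s\in S$. All terms of \eqref{eq:id} with $R\neq\emptyset$ and
$s\notin R$ have non-negative Gauss valuation. We abbreviate
\[
\lambda_i=\lambda_{\{s,i\}},\qquad\mu_{ij}=\lambda_{\{s,i,j\}}.
\]
For $i\neq s$, the terms of \eqref{eq:id} with $i\notin R$ are multiples
of $f_i$. We conclude that $f_i$ divides
\begin{equation}\label{eq:Phi}
\Phi_i=\varpi^{-\lambda_i}M_{\{s,i\}}(\phi)
+\sum_{l\neq s,i}\varpi^{-\mu_{il}}M_{\{s,i,l\}}(\phi)+h+e_i
\end{equation}
for some $e_i\in T$ with $w(e_i)\geq0$. For $n=2$ the sum over $l$ is
absent.

Let $i$ be active. Choose a zero $\bar z\in\bar\Omega$ of $\bar f_i$, and
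let $B$ be the residue disc above it. Then $f_i$ has a zero $x\in B$. At
most $n$ of the $\bar f_l$ vanish at $\bar z$, and $\bar f_s,\bar f_i$ are
among them. This leaves two cases.

\subsection{Two hyperplanes through the point}\label{ss:two}

Assume that only $\bar f_s$ and $\bar f_i$ vanish at $\bar z$. At $x$, the
first term of \eqref{eq:Phi} has valuation exactly $-\lambda_i$. Every
other term except possibly $h$ has larger valuation. Since $\Phi_i(x)=0$,
we obtain
\begin{equation}\label{eq:A}
S=\{s\}\quad\text{and}\quad\eta=\lambda_i.
\end{equation}

\subsection{Three planes through the point}\label{ss:three}

Assume that $n=3$ and that exactly $\bar f_s,\bar f_i,\bar f_j$ vanish at
$\bar z$. One possibility is that
\begin{equation}\label{eq:B}
S\subset\{s,j\}\quad\text{and}\quad\eta=\mu_{ij}.
\end{equation}
Otherwise the size of $f_j$ is tied to the weight $\lambda_i$:

\begin{Lemma}\label{lem:triple}
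Assume that $\eta\neq\mu_{ij}$, and put $\theta=\max(\eta,\mu_{ij})$. Then
\begin{equation}\label{eq:C}
S=\{s,j\},\qquad\theta<\lambda_i,\qquad
\frac{\lambda_i-\theta}{2d}\leq w(f_j)<\lambda_i.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\alpha$ be the exponent of $L_j$ in $M_{\{s,i\}}$, and $\beta$ the
exponent of $L_i$ in $M_{\{s,j\}}$. Both lie between $1$ and $d$. By
\eqref{eq:exp}, the monomials $M_{\{s,i,l\}}$ with $l\neq j$ are divisible
by $L_j^\alpha$. Hence
\[
\Phi_i=f_j^\alpha u_1+u_1',\qquad
u_1'=\varpi^{-\mu_{ij}}M_{\{s,i,j\}}(\phi)+h+e_i.
\]
Here $u_1$ is $\varpi^{-\lambda_i}$ times a monomial in the $f_l$ with
$l\notin\{s,i,j\}$, plus terms of larger Gauss valuation. These $f_l$ have
valuation $0$ throughout $B$. Thus $u_1$ has constant valuation
$-\lambda_i$ on $B$. Since $\eta\neq\mu_{ij}$ and $\mu_{ij}>0$, the
function $u_1'$ has constant valuation $-\theta$ on $B$. In the same way,
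$\Phi_j=f_i^\beta u_2+u_2'$, where $u_2$ and $u_2'$ have constant
valuations $-\lambda_j$ and $-\theta$ on $B$. By \eqref{eq:val}, these
four numbers are the Gauss valuations of the respective functions.

We apply Lemma \ref{lem:res} to $f=f_i$ and $g=f_j$, with
\[
a=\frac{\lambda_i-\theta}\alpha,\qquad
b=\frac{\lambda_j-\theta}\beta,\qquad c=w(f_j)\geq0.
\]
As $\bar f_j(\bar z)=0$, we have $a=v(f_j(x))>0$. Thus
$0<\theta<\lambda_i$. We claim that
\begin{equation}\label{eq:half}
a/2\leq c\leq a.
\end{equation}
This is clear if $c=a$. Otherwise $0<b/\alpha\leq a-c\leq\beta b$. The
lower bound gives $b\leq\alpha a$, so
\[
\lambda_j-\theta\leq d(\lambda_i-\theta),
\qquad\text{and hence}\qquad\lambda_j<q\lambda_i.
\]
By the choice of weights, this forces $\lambda_i\geq q\lambda_j$. Since
$b>0$, we also have $\theta<\lambda_j$. Therefore
\[
a-c\leq\beta b<\lambda_j,\qquad
a\geq\frac{\lambda_i-\theta}d>\frac{(q-1)\lambda_j}d=2\lambda_j,
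\]
which proves \eqref{eq:half}. In particular $c>0$, so $j\in S$. The
inequalities in \eqref{eq:C} follow from \eqref{eq:half} and
$1\leq\alpha\leq d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Every active index $i$ satisfies \eqref{eq:A}, \eqref{eq:B} or
\eqref{eq:C}.

At most one index satisfies \eqref{eq:C}. To see this, suppose that $i$
and $i'$ both do, with $\lambda_{i'}\geq q\lambda_i$. The index $j$ is the
same for both, as it is determined by $S$. We have $\eta<\lambda_i$ by
\eqref{eq:C} for $i$, and $\mu_{i'j}<\lambda_i$ because triples have
smaller weight than pairs. Now \eqref{eq:C} for $i'$ gives
\[
w(f_j)\geq\frac{\lambda_{i'}-\max(\eta,\mu_{i'j})}{2d}
>\frac{(q-1)\lambda_i}{2d}=\lambda_i.
\]
This contradicts \eqref{eq:C} for $i$.

In part (1) we have $\eta=-\infty$. So \eqref{eq:A} and \eqref{eq:B} do
not occur, and the claim follows.

In part (2), $\eta$ equals at most one of the weights. If $n=2$, then only
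\eqref{eq:A} occurs, so at most one index is active. Let $n=3$. If
$S=\{s\}$, then \eqref{eq:C} does not occur, and \eqref{eq:A} and
\eqref{eq:B} together account for at most two indices. If $S=\{s,j\}$,
then \eqref{eq:A} does not occur, and each of \eqref{eq:B}, \eqref{eq:C}
accounts for at most one index. If $|S|\geq3$, no index is active.
\qed

\section{Hyperbolic surfaces and complements}\label{s:proof}

On the closed unit disc, an index $i$ is inactive exactly when the
polynomial $\bar f_i$ is constant. If this holds for $n+1$ indices, then
$\bar\phi$ is constant, since the corresponding $\bar L_i$ form a basis.
By Lemma \ref{lem:disc}, hyperbolicity will follow once every unimodular
disc has at most $m-n-1$ active indices.

\subsection{Proof of Theorem \ref{thm}}

Take $n=3$ and $m=5$, with the linear forms from Example \ref{ex}. They
are in general position over every residue field. Let $d\geq5$. By
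Proposition \ref{prop}(1), a unimodular disc in $X$ has at most one active
index. Hence every surface \eqref{eq:X} is hyperbolic. A ball is Zariski
dense in the space of forms, so its smooth members form a non-empty open
set.
\qed

\subsection{Proof of Corollary \ref{cor}}

The field $k_0$ contains a subfield $k_1$ isomorphic to $\Q$ or $\F_p(t)$.
Complete $k_1$ to $K=\Q_p$ or $\F_p((t))$. The forms over $k_1$ in the
open set of Theorem \ref{thm} are Zariski dense. Suppose that one of the
corresponding surfaces receives a non-constant morphism from $\PP^1$ over
$\bar k_0$. Morphisms of given degree are parametrised by a scheme of
finite type over $k_1$, so there is also one over $\bar k_1$. Its
restriction to $\A^1$ is a non-constant entire curve, a contradiction.
\qed

\subsection{Complements}\label{ss:compl}

For Theorem \ref{thm2}(1), take $n=2$ and $m=4$, with the three
coordinates and their sum as linear forms. By Proposition \ref{prop}(2), a
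unimodular disc in $\PP^2\setminus X$ has at most one active index, as
required.

For Theorem \ref{thm2}(2), take $n=3$ and $m=6$. As linear forms we use
$x_3$ and
\[
x_0+\xi x_1+\xi^2x_2+\xi^3x_3
\]
for five integral elements $\xi\in K$ with distinct reductions. By
Proposition \ref{prop}, a unimodular disc in $X$ or in $\PP^3\setminus X$
has at most two active indices. So Lemma \ref{lem:disc} applies to both
varieties, and both are hyperbolic.

\subsection{Maps from $\Gm$}\label{ss:gm}

It remains to show that the surfaces with $m=6$ from \ref{ss:compl}
receive no non-constant analytic map from $\Gm$. Restrict such a map to a
closed annulus with radii in $|C^\times|$. The ring of functions on the
annulus is a principal ideal domain, so the map is given by a vector
$\phi=\sum_{\nu\in\mathbb Z}c_\nu z^\nu$ without zeros.

Consider a circle in the annulus with radius in $|C^\times|$. Rescale it
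to the unit circle, and rescale $\phi$ so that $\max_\nu\|c_\nu\|=1$. By
Lemma \ref{lem:disc}, $\|\phi\|$ is constant on each residue disc, since
the latter is an increasing union of closed discs. By \eqref{eq:val} the
constant is $1$. So $\phi$ is unimodular on the circle, and Proposition
\ref{prop}(1) applies. For an inactive index $i\notin S$, the Laurent
polynomial $\bar f_i$ is a monomial. Any five of the $\bar L_i$ satisfy a
linear relation in which all coefficients are non-zero. We distinguish
three cases.

\begin{itemize}
\item If $|S|=1$, no index is active. We get five monomials, any four of
which satisfy a relation with non-zero coefficients. Thus no exponent
occurs exactly once among any four of them. This forces all five exponents
to agree.
\item If $|S|=2$, at least three of the other four $\bar f_i$ are
monomials. They satisfy a relation with non-zero coefficients, so their
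exponents agree.
\item If $|S|=3$, then $\bar\phi$ is a constant vector times a Laurent
polynomial without zeros in $k^\times$.
\end{itemize}

In each case $\bar\phi$ is a constant vector times a power of $z$. In
other words, for every radius $\rho\in|C^\times|$ of the annulus, the
maximum of $\|c_\nu\|\rho^\nu$ is attained at a single index $\nu$. This
index can only change at a radius where two terms tie, and such a radius
lies in the divisible group $|C^\times|$. So the index is the same on the
whole annulus, and the image of the annulus reduces to one point of
$\PP^3(k)$.

Exhausting $\Gm$ by annuli, we find that the map has bounded coordinates
in an affine chart. A bounded analytic function on $\Gm$ is constant. This
completes the proof of Theorem \ref{thm2}.
\qed

\end{document}
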